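\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\la}{\langle}
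\newcommand{\ra}{\rangle}

\title[Non-autonomous scalar-valued Poisson brackets]{On classification of non-autonomous, scalar-valued Poisson brackets on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Local Poisson brackets with one scalar variable on each site of $\Z$ and non-zero leading coefficients are classified in every order $M$, without assuming translation invariance. They correspond one-to-one to chains of Lagrangian subalgebras in quadratic Lie algebras of dimension $2M$, and are given by a closed formula. When the Lie algebra is simple up to its centre, the brackets are listed by words in the Weyl group. A simple Lie algebra $\fs$ occurs in a bracket of period $p$ if and only if its Dynkin diagram has an automorphism with at most $p$ orbits. Unless $\fs=\fsl_2$, no Miura-type transformation reduces such a bracket to copies of the cubic Volterra bracket.
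\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the class of Poisson brackets (PBs)
\begin{equation}\label{PB}
\{u_n,u_m\}=\pi_{nm}(u),\qquad \pi_{nm}\equiv0\ \text{ for }|n-m|>M,\qquad \pi_{n,n+M}(0)\neq0,
\end{equation}
in scalar variables $u_n$, $n\in\Z$. Each $\pi_{nm}$ is a germ, at the origin, of a holomorphic function of finitely many variables, and $M\geq1$ is the \emph{order}. The coefficients may depend on the site in an arbitrary way. We call the PB \emph{$p$-periodic} if $\pi_{n+p,m+p}=T^p\pi_{nm}$, where $Tu_n=u_{n+1}$. Translation invariant PBs are the case $p=1$, and for them the last condition in \eqref{PB} only restricts the choice of the origin (Remark \ref{R-base}). In general some such condition is needed, since otherwise any Poisson structure on $\C^{M+1}$ would qualify. The class \eqref{PB} is preserved by the \emph{point transformations} $u_n\mapsto\varphi_n(u_n)$.

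The translation invariant theory goes back to B.~Dubrovin \cite{Dub}, who described non-degenerate, vector-valued PBs of first order by Lie bialgebras; see \cite{DGV} for a full proof and \cite{CV} for further results. Scalar PBs of higher order were studied by E.~Parodi \cite{Par}. He introduced canonical coordinates, found in every order a family of PBs generated by one exponential function, and reduced this family by Miura-type transformations to copies of the cubic PB of the Volterra lattice,
\begin{equation}\label{VL}
\{u_n,u_{n+2}\}=e^{u_{n+1}},\qquad \{u_n,u_{n+1}\}=e^{u_n}+e^{u_{n+1}}.
\end{equation}
Certain lower order terms are set aside in his computation. They do occur, as is shown by the complete list of translation invariant PBs with $M\leq5$ due to A.~De Sole, V.~Kac, D.~Valeri and M.~Wakimoto \cite{DSKVW}. Deformations of the first order PB were treated by M.~Casati and J.~P.~Wang \cite{CW}. The only classification with site-dependent coefficients that we know of is a remark in \cite[Section 2]{DSKVW}, for $M\leq2$. Two questions are thus left open:
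{\it
\begin{itemize}
\item[(i)] what are all the PBs \eqref{PB} of a given order?
\item[(ii)] which new types of PBs appear when translation invariance is dropped, and from which period on?
\end{itemize}}

To answer the first, recall that a \emph{quadratic Lie algebra} is a complex Lie algebra with a non-degenerate invariant symmetric form $\la\,,\ra$, and that a subspace $L$ is \emph{Lagrangian} if $L^\perp=L$. A \emph{Lagrangian chain} of order $M$ is a quadratic Lie algebra $\fd$ of dimension $2M$ with a sequence $(L_n)_{n\in\Z}$ of Lagrangian subalgebras such that
\begin{equation}\label{chain}
\dim(L_n\cap L_{n+1})=M-1,\qquad L_n\cap L_{n+M}=0 .
\end{equation}
The space $L_{n-M}\cap\dots\cap L_{n-1}$ is then a line. Choose a generator $e_n$ of it and put
\begin{equation}\label{gamma}
\gamma_{ij}(u)=\big\la e_i,\ \exp(u_{i+1}\ad e_{i+1})\cdots\exp(u_{j-1}\ad e_{j-1})\,e_j\big\ra,\qquad i<j .
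\end{equation}

\begin{thm}\label{A}
For every $M\geq1$, the formula
\begin{equation}\label{formula}
\{u_n,u_{n+M-k}\}=(-1)^{k+1}\,\frac{\det\big(\gamma_{n-b,\,n+M+1-a}\big)_{a,b=1}^{k}}{\prod_{a=0}^{k}\gamma_{n-a,\,n+M-a}},\qquad 0\leq k<M,
\end{equation}
defines a bijection from isomorphism classes of Lagrangian chains of order $M$ onto PBs \eqref{PB} modulo point transformations fixing the origin. The denominators are constant multiples of exponentials of linear forms.
\end{thm}

Thus every PB extends, in suitable coordinates, to the whole of $\C^\Z$. Its Lie algebra $\fd$ is the same at all points. Theorem \ref{A} cannot be turned into a short list, because the algebras $\fd$ that occur in order $3m$ depend on at least $m^3-36m^2$ parameters (Section \ref{wild}). We do obtain a list when $\fd$ is the sum of a simple Lie algebra and a centre: the PBs are then labelled by words in the simple reflections, decorated with Lagrangian subspaces of a Cartan subalgebra (Theorem \ref{B}).

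For the second question, let $\fs$ be a simple Lie algebra of rank $r$ with $\nu$ positive roots. Let $p(\fs)$ be the least number of orbits of an automorphism of its Dynkin diagram:
$$
p(A_r)=\lceil r/2\rceil,\qquad p(D_4)=2,\qquad p(D_r)=r-1\ \ (r\geq5),\qquad p(E_6)=4,
$$
and $p(\fs)=r$ for the other types.

\begin{thm}\label{C}
There is a $p$-periodic PB \eqref{PB} for which $\fs$ is a simple factor of $\fd/\rad\fd$ if and only if $p\geq p(\fs)$. For $p=p(\fs)$ there is one of order $\nu+p$, with $\fd=\fs\oplus\C^{2p-r}$.
\end{thm}

So translation invariant PBs, of whatever order, involve only $\fsl_2$ and $\fsl_3$. Period two adds exactly $A_3$, $A_4$, $B_2$, $G_2$ and $D_4$, while $E_8$ first appears in period eight. These types are essentially different from \eqref{VL}: the Darboux-type theorem of \cite{Par} fails for every PB with a simple factor other than $\fsl_2$ (Corollary \ref{noDarboux}).

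Several of our tools have well-known counterparts. The algebra $\fd$ plays the role of the double of Dubrovin's bialgebra. The form $\sum_{i<j}\gamma_{ij}\,du_i\wedge du_j$ is a holonomy two-form of the kind used by Alekseev, Malkin and Meinrenken \cite{AMM}, and Lagrangian subalgebras appear as boundary conditions for flat connections in the work of \v Severa and Li-Bland \cite{Sev,LS}. Poisson structures on spaces of sequences of flags are studied in \cite{EL,SW}, and Coxeter elements enter the difference Drinfeld--Sokolov reduction of \cite{SS}. What is added here is that the conditions \eqref{chain} produce scalar PBs of finite order, that they produce all of them, and the resulting Theorems \ref{B} and \ref{C}.

Section \ref{S2} contains the proof of Theorem \ref{A} and first examples. Miura-type transformations are discussed in Section \ref{S3}, and reductive Lie algebras in Section \ref{S4}. In Section \ref{S5} we prove Theorem \ref{C} and derive vector-valued, translation invariant PBs from it.

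\section{Classification of the brackets of order $M$}\label{S2}

We write $\partial_k=\partial/\partial u_k$, and $\pi$ for the skew-symmetric band matrix $(\pi_{nm})$. The Jacobi identity consists of the equations
\begin{equation*}\tag*{$[i,j,k]$}
\sum_l\big(\pi_{il}\,\partial_l\pi_{jk}+\pi_{jl}\,\partial_l\pi_{ki}+\pi_{kl}\,\partial_l\pi_{ij}\big)=0 .
\end{equation*}

\subsection{The leading-order coefficient}
The following lemma is proved as in the translation invariant case \cite{Par,DSKVW}.

\begin{lemma}\label{L-can}
For $i<j$, the coefficient $\pi_{ij}$ depends only on $u_i,\dots,u_j$. After a point transformation fixing the origin, $\pi_{n,n+M}$ is independent of $u_n$ and $u_{n+M}$ for every $n$. These \emph{canonical coordinates} are unique up to rescalings $u_n\mapsto c_nu_n$.
\end{lemma}

\begin{proof}
Let $u_k$ be the last variable on which $\pi_{ij}$ depends. If $k>j$, equation $[i,j,k+M]$ reduces to $\pi_{k+M,k}\,\partial_k\pi_{ij}=0$, a contradiction. The first variable is treated symmetrically.

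Equation $[n-M,n,n+M]$ now reads $\partial_n\log\pi_{n-M,n}=\partial_n\log\pi_{n,n+M}$. The two sides share only the variable $u_n$, so both equal $a_n'(u_n)/a_n(u_n)$ for some function $a_n$ with $a_n(0)=1$. The coordinates $\int_0^{u_n}du/a_n(u)$ are canonical. A point transformation multiplies $\pi_{n,n+M}$ by $\varphi_n'\varphi_{n+M}'$, so it preserves canonicity only if every $\varphi_n'$ is constant.
\end{proof}

\subsection{Lagrangian chains}
Consider the following conditions on vectors $e_n$, $n\in\Z$, in a quadratic Lie algebra of dimension $2M$:
\begin{itemize}
\item[(E1)] $\la e_n,e_m\ra=0$ for $|n-m|<M$, and $\la e_n,e_{n+M}\ra\neq0$;
\item[(E2)] $\la e_i,[e_j,e_k]\ra=0$ whenever $i,j,k$ lie among $M$ consecutive integers.
\end{itemize}

\begin{lemma}\label{L-chain}
Under {\rm(E1)} and {\rm(E2)}, any $2M$ consecutive vectors $e_n$ form a basis, the spaces $L_n=\Span(e_{n+1},\dots,e_{n+M})$ form a Lagrangian chain, and $e_n$ spans $L_{n-M}\cap\dots\cap L_{n-1}$. Every Lagrangian chain arises in this way.
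\end{lemma}

\begin{proof}
The Gram matrix of $2M$ consecutive vectors has zero diagonal blocks and invertible triangular off-diagonal blocks. Hence they form a basis and $L_n$ is Lagrangian. By (E2), $[L_n,L_n]\subset L_n^\perp=L_n$. The intersections are read off in such a basis.

Conversely, assume \eqref{chain}. As $j$ goes from $0$ to $M$, the dimension of $L_n\cap\dots\cap L_{n+j}$ goes from $M$ to $0$ and drops by at most one at each step. So it equals $M-j$. Let $e_n$ span $L_{n-M}\cap\dots\cap L_{n-1}$; it lies neither in $L_n$ nor in $L_{n-M-1}$. Since $e_{n+1},\dots,e_{n+M}\in L_n$, we get (E2) and the first half of (E1). Finally $L_n=(L_{n-1}\cap L_n)\oplus\C e_{n+M}$, and $e_n$ is orthogonal to the first summand but not to $L_n$. Hence $\la e_n,e_{n+M}\ra\neq0$.
\end{proof}

\subsection{Classification theorem}
Given such vectors and a point $u\in\C^\Z$, define isometric automorphisms $g_n$ and vectors $E_n$ by
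\begin{equation}\label{gn}
g_n=g_{n-1}\exp(u_n\ad e_n),\qquad E_n(u)=g_{n-1}e_n=g_ne_n ,
\end{equation}
with one of the $g_n$ normalized to $1$. Another normalization changes all the $E_n$ by a common automorphism.

\begin{thm}\label{main}
\begin{itemize}
\item[(a)] If the $e_n$ satisfy {\rm(E1)} and {\rm(E2)}, then \eqref{formula} is a PB of order $M$ in canonical coordinates. Its coefficients are entire and its leading coefficients vanish nowhere.
\item[(b)] Every PB \eqref{PB} in canonical coordinates is obtained in this way, from data $(\fd,(e_n))$ which are unique up to isomorphism. One can take for $\fd$ the space of all sequences $\psi$ with $\pi(0)\psi=0$, with the Lie bracket \eqref{lie} below.
\item[(c)] The germ of \eqref{formula} at a point $a\in\C^\Z$ corresponds to the data $(\fd,(E_n(a)))$. Its chain is $L_n(a)=g_n(a)L_n$.
\end{itemize}
\end{thm}

Rescaling the vectors $e_n$ amounts to rescaling the coordinates. Together with Lemmas \ref{L-can} and \ref{L-chain} and formula \eqref{lead} below, this theorem therefore gives Theorem \ref{A}.

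We call two PBs \emph{equivalent} if their canonical forms on $\C^\Z$ differ by a transformation $u_n\mapsto c_nu_n+a_n$. By Lemma \ref{L-can}, this means that they have germs, at some points, which are related by a point transformation. Equivalent PBs have isomorphic quadratic Lie algebras.

\subsection{Proof}

\subsubsection{From a chain to a bracket}
For $i<j$ we have $\gamma_{ij}=\la E_i,E_j\ra$, and we use this formula to define $\gamma_{ij}$ for all $i,j$. For $b<c$, the function $\gamma_{bc}$ depends only on the $u_a$ with $b<a<c$, and
\begin{equation}\label{dgamma}
\partial_a\gamma_{bc}=\la E_b,[E_a,E_c]\ra .
\end{equation}
The vectors $e_{n+1},\dots,e_{n+M}$ lie in the subalgebra $L_n$. Therefore
\begin{equation}\label{gL}
g_mL_n=g_nL_n\quad(n\leq m\leq n+M),\qquad E_{n+1},\dots,E_{n+M}\in g_nL_n ,
\end{equation}
and $\gamma_{ij}=0$ for $|i-j|<M$. If $n<k<n+M$, then $e_k\in L_{n-1}\cap L_n$, so $\ad e_k$ acts on the line $L_n/(L_{n-1}\cap L_n)$ by a scalar $\tau_{nk}$. Since $e_n$ is orthogonal to $L_{n-1}$,
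\begin{equation}\label{lead}
\gamma_{n,n+M}=\la e_n,e_{n+M}\ra\exp\Big(\sum_{n<k<n+M}\tau_{nk}u_k\Big).
\end{equation}
Thus the $E_n(u)$ satisfy (E1) and (E2) for every $u$, and their chain is $(g_nL_n)$.

In particular $E_{n-M+1},\dots,E_{n+M}$ form a basis. So there are unique numbers $\pi_{nm}$, vanishing for $|n-m|>M$, such that
\begin{equation}\label{rel}
\sum_m\pi_{nm}E_m=0,\qquad \pi_{n,n-M}\,\gamma_{n-M,n}=1 .
\end{equation}
Let $\Gamma$ be the strictly upper triangular matrix with entries $\gamma_{ij}$, $i<j$. We claim that
\begin{equation}\label{inv}
\pi\Gamma=1,\qquad \pi\Gamma^t=-1 .
\end{equation}
Indeed, $(\pi\Gamma)_{nj}=\sum_{m<j}\pi_{nm}\gamma_{mj}$. By (E1) this is $0$ for $j<n$ and $1$ for $j=n$. For $j>n$ it equals $-\sum_{m\geq j}\pi_{nm}\gamma_{mj}$ by \eqref{rel}, which is again $0$ by (E1). The second identity follows because $\pi(\Gamma+\Gamma^t)=0$.

As $\pi$ is a band matrix, we may write $\pi^t=(\pi\Gamma)\pi^t=\pi(\Gamma\pi^t)=-\pi$. So $\pi$ is skew-symmetric, and $\Gamma\pi=1$. The second identity in \eqref{inv} contains the triangular system
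$$
\sum_{a=0}^{b}\pi_{n,n+M-a}\,\gamma_{n-b,\,n+M-a}=-\delta_{b0},\qquad b=0,\dots,M-1,
$$
whose solution by Cramer's rule is \eqref{formula}. By \eqref{lead}, the coefficients are entire and the coordinates are canonical.

It remains to check the Jacobi identity. Put $\phi_{abc}=\la E_a,[E_b,E_c]\ra$, which is totally skew-symmetric. From $\partial_a\pi=-\pi(\partial_a\Gamma)\pi$ and \eqref{dgamma} we get
$$
\sum_a\pi_{ia}\,\partial_a\pi_{jk}=-\sum_{b<a<c}\pi_{ia}\pi_{jb}\pi_{kc}\,\phi_{abc}=-\sum_{c<a<b}\pi_{ia}\pi_{jb}\pi_{kc}\,\phi_{abc},
$$
where the second expression comes from $\pi_{jk}=-\pi_{kj}$. Add the two expressions and sum over the cyclic permutations of $i,j,k$. Each ordering of $a,b,c$ occurs once, so twice the left side of $[i,j,k]$ equals $-\sum_{a,b,c}\pi_{ia}\pi_{jb}\pi_{kc}\phi_{abc}$. This vanishes by \eqref{rel}, and (a) is proved.

\subsubsection{The Lie algebra of a bracket}\label{kernel}
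Now let $\pi$ be any PB \eqref{PB}; in this step the coordinates need not be canonical. Fix $R$ and set $u_k=0$ for $|k|>R$. Only finitely many coefficients then vary. We let the remaining variables range over a polydisc on which all coefficients are defined and the leading ones do not vanish.

Let $K(u)$ be the space of all sequences $\psi\in\C^\Z$ with $\pi(u)\psi=0$. Any $2M$ consecutive values of $\psi$ can be prescribed, and they determine $\psi$. For arbitrary sequences put $\psi\cdot\chi=\sum_n\psi_n\chi_n$, when this sum is finite, and
\begin{equation}\label{lie}
[\psi,\chi]_k=\sum_{i,j}\partial_k\pi_{ij}\,\psi_i\chi_j .
\end{equation}
By Lemma \ref{L-can}, a pair $i,j$ contributes only if $|i-j|\leq M$ and $k$ lies weakly between $i$ and $j$. Contracting $[i,j,k]$ with $\psi_i\chi_j\eta_k$ gives
\begin{equation}\label{J}
(\pi\psi)\cdot[\chi,\eta]+(\pi\chi)\cdot[\eta,\psi]+(\pi\eta)\cdot[\psi,\chi]=0 .
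\end{equation}
All sums are finite provided that one of the three sequences vanishes far to the right and one, possibly the same, far to the left.

Taking $\psi$ of finite support in \eqref{J}, we see that $K(u)$ is closed under \eqref{lie}. Next apply $\partial_m$ to $[i,j,k]$ and contract with three elements of $K(u)$. The sum is finite, the terms with second derivatives drop out, and what remains is $[\psi,[\chi,\eta]]_m+\text{cyclic}=0$. So $K(u)$ is a Lie algebra.

For $\psi\in K(u)$, let $\psi^-$ be any sequence that equals $\psi$ far to the left and vanishes far to the right. Then $\pi\psi^-$ has finite support, and we put
$$
\la\psi,\chi\ra=(\pi\psi^-)\cdot\chi,\qquad \chi\in K(u).
$$
This does not depend on the choice of $\psi^-$, because $\pi\chi=0$. Truncating $\psi$ after the site $n$, we find
\begin{equation}\label{form}
\la\psi,\chi\ra=\sum_{i\leq n<j}\pi_{ji}\,(\psi_i\chi_j+\psi_j\chi_i)\qquad\text{for every }n,
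\end{equation}
so the form is symmetric. To see that it is invariant, apply \eqref{J} to $\psi^-$, $\chi-\chi^-$ and $\eta$, with $\chi$ truncated far to the left of the place where $\psi$ is truncated. The result is $\la\psi,[\chi,\eta]\ra=\la\chi,[\eta,\psi]\ra$.

Let $E_n\in K(u)$ be the solution with $(E_n)_m=0$ for $|m-n|<M$ and $(E_n)_{n-M}=1/\pi_{n,n-M}$. Let $E_n^-$ be its truncation to the sites $m<n$. Then $\pi E_n^-$ is the unit sequence $\delta_n$, and hence
\begin{equation}\label{eval}
\la E_n,\psi\ra=\psi_n\qquad\text{for all }\psi\in K(u).
\end{equation}
So the form is non-degenerate and the $E_n$ satisfy (E1). They also satisfy (E2). Indeed, if $i,j,k$ lie in an interval of $M$ consecutive sites, then $E_j$ and $E_k$ vanish on it. A non-zero term of $\la E_i,[E_j,E_k]\ra=[E_j,E_k]_i$ would involve two sites on opposite sides of the interval, and these are more than $M$ apart.

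\subsubsection{Dependence on the point}
Assume now that the coordinates are canonical, and put $\fd=K(0)$ and $e_n=E_n(0)$. For $\psi\in\fd$, let $\psi(u)\in K(u)$ be the solution which agrees with $\psi$ far to the left. The operations \eqref{lie} and \eqref{form} can be computed there, so $\psi\mapsto\psi(u)$ is an isomorphism of quadratic Lie algebras. We use it to regard $E_n(u)$ as an element of $\fd$.

Let $|k|\leq R$. The sequence $\partial_k\psi(u)$ vanishes far to the left and satisfies $\pi\,\partial_k\psi=-(\partial_k\pi)\psi$. Therefore
$$
\partial_k\psi_m=(\pi E_m^-)\cdot\partial_k\psi=E_m^-\cdot(\partial_k\pi)\psi=[E_m^-,\psi]_k .
$$
If $m\leq k$, then $E_m^-$ is supported on the sites $i\leq k-M$. For these $\partial_k\pi_{ij}=0$, because the coordinates are canonical, and the right side vanishes. If $m>k$, then $E_m^-$ agrees with $E_m$ on all sites up to $k+M$, and the right side is
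$$
[E_m,\psi]_k=\la E_k,[E_m,\psi]\ra=\la[E_k,E_m],\psi\ra .
$$
By \eqref{eval} we obtain
$$
\partial_kE_m=[E_k,E_m]\quad(k<m),\qquad \partial_kE_m=0\quad(k\geq m).
$$
By induction on $m$, this system has at most one solution with $E_m(0)=e_m$. Formula \eqref{gn}, with $g_{-R-1}=1$, is such a solution.

Finally, $\sum_m\pi_{nm}E_m=0$ by \eqref{eval}, and $\la E_{n-M},E_n\ra=1/\pi_{n,n-M}$. These are the relations \eqref{rel}, so $\pi$ is the bracket constructed from $(\fd,(e_n))$. Since $R$ is arbitrary, the existence statement in (b) follows.

\subsubsection{Uniqueness and change of the origin}
By \eqref{inv}, the $j$-th column of $\Gamma$ is the unique solution of $\pi x=\delta_j$ that vanishes far to the left. So $\pi$ determines the functions $\gamma_{ij}$. Their values and first derivatives at the origin give all the numbers $\la e_i,e_j\ra$ and $\la e_i,[e_j,e_k]\ra$. These determine $(\fd,(e_n))$ up to isomorphism, which completes (b).

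For (c), insert $\exp(u_k\ad E_k(a))=g_k(a)\exp(u_k\ad e_k)g_k(a)^{-1}$ in \eqref{gamma}. This shows that the functions attached to the vectors $E_n(a)$ are $\gamma_{ij}(a+u)$. \qed

\begin{remark}\label{R-base}
Suppose that the coefficients of a PB are holomorphic on a product of discs and that no leading coefficient is identically zero. Then almost every point can serve as the origin. By \eqref{lead}, each leading coefficient is a product of functions of one variable near such a point, and hence everywhere. For a periodic PB, a generic periodic point can therefore serve as well. In particular \eqref{PB} covers all the scalar PBs considered in \cite{Par}.
\end{remark}

\begin{remark}
The canonical coordinates of a $p$-periodic PB can be chosen so that it stays $p$-periodic. By Theorem \ref{main}, periodicity then means that $e_{n+p}=\theta e_n$ for an isometric automorphism $\theta$ of $\fd$. Periodic PBs are thus described by the finite data $(\fd,\theta,e_1,\dots,e_p)$, subject to finitely many algebraic conditions (E1), (E2).
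\end{remark}

\subsection{Examples}

\subsubsection{Second order}
For $M=2$, Theorem \ref{main} gives $\pi_{n-1,n+1}=c_ne^{\tau_nu_n}$ with $c_n\neq0$. Write this as $F_n'(u_n)$, where $F_n(0)=0$. Equations $[n-2,n,n+1]$ and $[n,n+1,n+3]$ determine the two derivatives of $\pi_{n,n+1}$, and yield
$$
\{u_n,u_{n+1}\}=\tau_{n-1}F_n(u_n)+\tau_{n+2}F_{n+1}(u_{n+1})+b_n .
$$
The only remaining equation, $[n-1,n,n+1]$, becomes
$$
\tau_{n-2}c_{n-1}-\tau_{n-1}b_{n-1}+\tau_{n+1}b_n-\tau_{n+2}c_{n+1}=0 .
$$
This describes all PBs of order two. The choice $c_n=\tau_n=1$, $b_n=2$ is \eqref{VL}.

\subsubsection{Lie bialgebras}\label{wild}
Let $\fa$ be a Lie bialgebra with basis $x_1,\dots,x_M$ and dual basis $x^1,\dots,x^M$. Suppose that every interval of either basis spans a subalgebra of $\fa$, respectively $\fa^*$. In the double $\fd=\fa\oplus\fa^*$, the periodic repetition of $x_1,\dots,x_M,x^1,\dots,x^M$ satisfies (E1) and (E2).

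For instance, let $M=3m$ and split the basis into three consecutive blocks of length $m$. Take the cobracket to be zero, and let the only non-zero brackets be given by an arbitrary bilinear map from the first and third blocks to the second. This gives a linear space of dimension $m^3$ of Lie brackets on $\fd\cong\C^{6m}$, whereas an isomorphism class has dimension at most $36m^2$. So the equivalence classes of PBs of order $3m$ depend on at least $m^3-36m^2$ parameters.

For $m=1$ and $[x_1,x_3]=x_2$, formula \eqref{formula} gives the $2$-periodic PB whose non-zero coefficients are
$$
\{u_n,u_{n+3}\}=-1,\qquad \{u_{2j},u_{2j+2}\}=u_{2j+1}.
$$

\subsubsection{Reductive Lie algebras}
Every reductive quadratic Lie algebra of even dimension occurs. Let $\beta_1,\dots,\beta_\nu$ be the positive roots, in the order defined by a reduced word for the longest element of the Weyl group. Let $a_1,\dots,a_k$ and $a^1,\dots,a^k$ be dual bases of complementary Lagrangian subspaces of a Cartan subalgebra. With root vectors $x_\beta$, repeat periodically the sequence
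$$
x_{\beta_1},\dots,x_{\beta_\nu},\ a_1,\dots,a_k,\ x_{-\beta_1},\dots,x_{-\beta_\nu},\ a^1,\dots,a^k .
$$
Any $M=\nu+k$ consecutive terms consist of the root vectors of a positive system and a basis of a Lagrangian subspace of the Cartan subalgebra. Hence (E1) and (E2) hold.

\section{An obstruction to Darboux-type theorems}\label{S3}

By a \emph{Miura-type transformation} from a PB $\pi$ to a PB $\pi'$, both of the form \eqref{PB}, we mean a substitution
$$
z_n=z_n(u_n,\dots,u_{n+\xi}),\qquad z_n(0)=0,\qquad \partial_nz_n(0)\,\partial_{n+\xi}z_n(0)\neq0,
$$
such that $\{z_n,z_m\}=\pi'_{nm}(z)$. Every non-constant translation invariant substitution has this form, after a shift of the index and a generic choice of the origin.

\begin{thm}\label{miura}
If there is a Miura-type transformation from $\pi$ to $\pi'$, then the Lie algebra $\fd$ of $\pi$ is a quotient of a subalgebra of the Lie algebra $\fd'$ of $\pi'$.
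\end{thm}

\begin{proof}
Let $Z=(\partial_mz_n)$, so that $\pi'(z(u))=Z\pi Z^t$. At the origin, let $\mathfrak w$ be the space of all sequences $\psi$ with $\pi Z^t\psi=0$. It is contained in $\fd'$. The extreme diagonals of the band matrix $Z^t$ have no zeros, so $Z^t$ is surjective on $\C^\Z$ and maps $\mathfrak w$ onto $\fd$.

Apply $\partial_k$ to $\pi'(z(u))=Z\pi Z^t$ and contract with $\psi,\chi\in\mathfrak w$. The terms containing $\partial_kZ$ vanish, and we are left with
$$
Z^t[\psi,\chi]'=[Z^t\psi,Z^t\chi].
$$
The right side belongs to $\fd$. Hence $\mathfrak w$ is a subalgebra and $Z^t\colon\mathfrak w\to\fd$ is a homomorphism.
\end{proof}

For $\xi=0$ the proof shows that the Lie algebra of Section \ref{kernel} can be computed in any coordinates.

\begin{cor}\label{noDarboux}
If $\fd/\rad\fd$ has a simple factor $\fs\not\cong\fsl_2$, then no Miura-type transformation maps the PB to a direct sum of interlaced copies of \eqref{VL}.
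\end{cor}

\begin{proof}
The Lie algebra of such a sum is a direct sum of four-dimensional Lie algebras. By Theorem \ref{miura} and Levi's theorem, $\fs$ would embed in it, and hence in one summand. This is impossible, since $\dim\fs\geq8$.
\end{proof}

By Theorem \ref{C}, this already applies to a translation invariant PB of order four, with $\fd=\fsl_3$.

\section{Classification of the reductive brackets}\label{S4}

Let $\fd=\fg\oplus\fz$ be a quadratic Lie algebra of dimension $2M$, with centre $\fz$ and with $\fg$ semisimple of rank $r$. We assume that the form on $\fg$ is a multiple of the Killing form, which is automatic when $\fg$ is simple.

Fix a Borel subalgebra $\fb=\fh\oplus\fn$ of $\fg$, and let $B\subset G$ be the corresponding subgroup of the adjoint group. Let $s_1,\dots,s_r$ be the simple reflections, $w_0$ the longest element of the Weyl group $W$, and $\nu$ its length. The space $V=\fh\oplus\fz$ has even dimension $2k$, and $M=\nu+k$. The group $W$ acts on $V$, trivially on $\fz$.

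\begin{defin}
An \emph{admissible word} is a sequence of letters $i_n\in\{0,1,\dots,r\}$ and Lagrangian subspaces $\fl_n\subset V$ such that, for every $n\in\Z$,
\begin{itemize}
\item[(W1)] $\fl_n=s_{i_n}\fl_{n-1}$ if $i_n\neq0$, and $\dim(\fl_n\cap\fl_{n-1})=k-1$ if $i_n=0$;
\item[(W2)] the word $i_{n+1},\dots,i_{n+M}$ contains a reduced word for $w_0$ as a subword;
\item[(W3)] $\fl_n\cap w_0\fl_{n+M}=0$.
\end{itemize}
\end{defin}

Automorphisms of the Dynkin diagram and isometries of $\fz$ act on admissible words in the obvious way.

\begin{thm}\label{B}
The equivalence classes of PBs \eqref{PB} with quadratic Lie algebra $\fd$ are in one-to-one correspondence with the admissible words, modulo diagram automorphisms and isometries of $\fz$.
\end{thm}

\begin{proof}
We put $s_0=1$ and proceed in four steps.

\smallskip
\noindent{\bf Step 1: Lagrangian subalgebras.} We recall the argument for this special case of the description in \cite{Del}. The Killing form of $\fg$ does not vanish on any non-zero semisimple subalgebra, so a Lagrangian subalgebra $L$ is solvable. Hence $L\subset g\fb\oplus\fz$ for some $g\in G$, and $L=L^\perp\supset g\fn$. Thus
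$$
L=L(g\fb,\fl):=g(\fn+\fl)
$$
with $\fl\subset V$ Lagrangian. The nilpotent elements of $\fg$ lying in $L$ form $g\fn$, so the pair $(g\fb,\fl)$ is determined by $L$.

If two Borel subalgebras $\fb',\fb''$ are in relative position $w\in W$, we can conjugate them to $\fb$ and $w\fb$. This gives
\begin{equation}\label{dim}
\dim\big(L(\fb',\fl')\cap L(\fb'',\fl'')\big)=\nu-\ell(w)+\dim(\fl'\cap w\fl''),
\end{equation}
where $\ell$ is the length function.

\smallskip
\noindent{\bf Step 2: the word of a chain.} By \eqref{dim}, a sequence $L_n=L(\fb_n,\fl_n)$ satisfies \eqref{chain} if and only if the following conditions hold for all $n$:
\begin{itemize}
\item[-] $\fb_{n-1}$ and $\fb_n$ are in a relative position $s_{i_n}$, and (W1) holds;
\item[-] $\fb_n$ and $\fb_{n+M}$ are in position $w_0$, and (W3) holds.
\end{itemize}
The position of $\fb_n$ and $\fb_{n+M}$ is the product of a subword of $s_{i_{n+1}},\dots,s_{i_{n+M}}$, so (W2) follows. Every chain thus has an admissible word.

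The word does not change when the origin is moved, because by \eqref{gL} the pair $L_{n-1}(a),L_n(a)$ is the image of $L_{n-1},L_n$ under $g_n(a)\in G$. An isometric automorphism of $\fd$ is composed of an element of $G$, a diagram automorphism and an isometry of $\fz$. So the map in the statement is well defined.

\smallskip
\noindent{\bf Step 3: existence.} Given an admissible word, put $\fb_n=h_n\fb$, where $h_0=1$ and
$$
h_n=h_{n-1}\,x_{i_n}(t_n)\,\dot s_{i_n}\quad(i_n\neq0),\qquad h_n=h_{n-1}\quad(i_n=0).
$$
Here $x_i$ are the simple root subgroups, $\dot s_i\in G$ are representatives of the $s_i$, and $t_n\in\C$. As the parameters vary, $h_n^{-1}h_{n+M}B$ runs over the set $Bs_{i_{n+1}}B\cdots Bs_{i_{n+M}}B$. By (W2), the closure of this set contains $Bw_0B$, so the set is dense in $G$. Hence $\fb_n$ and $\fb_{n+M}$ are in position $w_0$ outside the zero set of a non-zero polynomial in $t_{n+1},\dots,t_{n+M}$. We choose the $t_n$ algebraically independent over the countable field generated by the coefficients of all these polynomials. By Step 2 we obtain a chain with the given word.

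\smallskip
\noindent{\bf Step 4: uniqueness.} Let $(L_n)$ and $(L'_n)$ be chains with the same word. Suppose that $L_m=L_m'$ for $j-q\leq m\leq j$, where $0\leq q<M$. Let $S\subset G$ be the connected group generated by the subalgebra $L_{j-q}\cap\dots\cap L_j$; it preserves each of these $L_m$. We claim that
\begin{equation}\label{orbit}
L'_{j+1}\in S\cdot L_{j+1}.
\end{equation}
If $i_{j+1}=0$, the two subalgebras coincide. Otherwise $\fb_{j+1}$ and $\fb'_{j+1}$ lie on the affine line of Borel subalgebras in position $s_{i_{j+1}}$ to $\fb_j$, and $S$ acts on this line by affine maps. The conjugation used for \eqref{dim}, together with (W1), shows that
$$
L_j\cap(\fb_{j+1}\oplus\fz)=L_j\cap L_{j+1}.
$$
The vector $e_{j+1}$ lies in $L_{j-q}\cap\dots\cap L_j$ but not in $L_{j+1}$, so it does not normalize $\fb_{j+1}$. Hence $\fb_{j+1}$ is not a fixed point of $S$, and for the same reason neither is $\fb'_{j+1}$. A connected complex group of affine maps of $\C$ is transitive on the complement of its fixed points. This proves \eqref{orbit}.

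After conjugation we have $L_0=L_0'$. Applying \eqref{orbit} with $q=j=0,\dots,M-1$, we arrange by further conjugations that $L_m=L_m'$ for $0\leq m\leq M$.

We now look for a point $a$ with $L_n(a)=L_n'$ for all $n$, normalizing $g_M=1$ in \eqref{gn}. By \eqref{gL}, the subalgebras $L_0,\dots,L_M$ do not depend on $a$. For $j\geq M$, the coordinate $a_{j+1}$ does not affect $L_0(a),\dots,L_j(a)$, and it moves $L_{j+1}(a)$ by $\exp(a_{j+1}\ad E_{j+1})$. Since $E_{j+1}$ spans $L_{j-M+1}(a)\cap\dots\cap L_j(a)$, the case $q=M-1$ of \eqref{orbit} lets us choose $a_{M+1},a_{M+2},\dots$ in turn so as to match $L'_{M+1},L'_{M+2},\dots$. The definition of a chain is symmetric under $n\mapsto-n$, and in the same way $a_M,a_{M-1},\dots$ are chosen to match $L'_{-1},L'_{-2},\dots$. By Theorem \ref{main}(c), the two PBs are equivalent.
\end{proof}

\begin{remark}
The assumption on the form was used only to show that the $L_n$ are solvable. For an arbitrary invariant form on a reductive $\fd$, the same proof classifies the PBs whose subalgebras $L_n$ are solvable, provided that only the isometric diagram automorphisms are used. We do not list the remaining chains.
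\end{remark}

\section{On periodic and vector-valued PBs}\label{S5}

We now prove Theorem \ref{C}.

\subsection{The lower bound for the period}
Let $\pi$ be $p$-periodic. The shift $(\theta\psi)_n=\psi_{n+p}$ is an automorphism of the Lie algebra $\fd=K(0)$. Its fixed vectors are $p$-periodic sequences, so they form a space of dimension at most $p$. The dimension of the fixed space of a linear map does not increase on passing to an invariant subspace or a quotient.

The automorphism induced by $\theta$ on $\fd/\rad\fd$ preserves a Borel subalgebra $\fb$, as does every automorphism of a semisimple Lie algebra \cite[Theorem 7.2]{St}. On $\fb/[\fb,\fb]$ it permutes the basis of simple coroots by an automorphism of the Dynkin diagram. The dimension of its fixed space there is the number of orbits of this permutation, which is therefore at most $p$.

Let $\fs$ be a simple factor. The first power of $\theta$ that preserves $\fs$ acts on its diagram with at most $p$ orbits. Hence $p\geq p(\fs)$.

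\subsection{Twisted Coxeter elements}
For the converse, take $\fg=\fs$ with its Killing form $(\,,)$, and put $p=p(\fs)$. Let $\sigma$ be a diagram automorphism with $p$ orbits, acting on $\fh$. Choose representatives $i_1,\dots,i_p$ of the orbits and extend them to an infinite word by $i_{n+p}=\sigma(i_n)$. Put
$$
C=s_{i_1}\cdots s_{i_p}\,\sigma,\qquad m=\nu/p .
$$
We use the following classical facts. If $\sigma=1$, that is, in the types $A_1$, $B_r$, $C_r$, $E_7$, $E_8$, $F_4$, $G_2$, then $m$ is half the Coxeter number and $C^m=-1$ \cite[Ch.~V, \S6]{Bou}. Otherwise $C$ is a twisted Coxeter element, with the following characteristic polynomial \cite[\S7]{Spr}:
$$
\begin{array}{|l|c|c|c|}
\hline
\text{type}&p&m&\det(t-C)\\ \hline\hline
A_{2l}&l&2l+1&(t^{2l+1}+1)/(t+1)\\
A_{2l-1},\ l\geq2&l&2l-1&t^{2l-1}+1\\
D_r,\ r\geq5&r-1&r&t^r+1\\
D_4&2&6&t^4-t^2+1\\
E_6&4&9&t^6-t^3+1\\ \hline
\end{array}
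$$
In all cases $m$ is an integer and $C^m=-1$.

Define $q_n\in W$ by $q_0=1$ and $q_n=q_{n-1}s_{i_n}$. Induction in both directions gives
\begin{equation}\label{q}
q_{n+p}=C\,q_n\,\sigma^{-1}.
\end{equation}
Hence $q_n^{-1}q_{n+\nu}=-\sigma^{-m}$. This element of $W$ sends all positive roots to negative ones, so
\begin{equation}\label{red}
s_{i_{n+1}}\cdots s_{i_{n+\nu}}=w_0\qquad\text{for every }n.
\end{equation}

The set $I_n=\{i_{n+1},\dots,i_{n+p}\}$ meets each orbit of $\sigma$ once. Regard the fundamental weights $\omega_j$ as elements of $\fh$, and put
$$
P_n=q_n\Span\{\omega_j: j\notin I_n\},\qquad y_n=q_{n+p}q_n^{-1},\qquad \sigma_n=q_n\sigma q_n^{-1}.
$$
The element $y_n$ is a product of reflections in $p$ linearly independent roots, which span $P_n^\perp$. So the kernel of $y_n-1$ is $P_n$ and its image is $P_n^\perp$. By \eqref{q} we have $C=y_n\sigma_n$, and therefore
\begin{equation}\label{onP}
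C^{-1}x=\sigma_n^{-1}x\qquad\text{for }x\in P_n .
\end{equation}

\begin{lemma}\label{L-J}
There is a $C$-invariant isotropic subspace $J\subset\fh$ of dimension $r-p$ such that $\fh=P_n\oplus J^\perp$ for all $n$.
\end{lemma}

\begin{proof}
As $\dim P_n=r-p$, it suffices to achieve $P_n\cap J^\perp=0$. If $\sigma=1$, take $J=0$.

Suppose that $\sigma$ has order two. Let $J_+$ be the sum of the eigenspaces of $C$ whose eigenvalues have positive imaginary part. It is isotropic, and $J_+^\perp=J_+\oplus\ker(C+1)$. We claim that $P_n\cap J_+^\perp=0$. Let $x$ lie in this intersection, and let a bar denote conjugation with respect to the real span of the roots. By \eqref{onP}, $(C^{-1}x,\bar x)=(\sigma_nx,\bar x)$. This number is real, because $\sigma_n$ is a real orthogonal involution. On the other hand, if $x=\sum x_\lambda$ is the decomposition into eigenvectors of $C$, its imaginary part is $-\sum\operatorname{Im}(\lambda)\,(x_\lambda,\overline{x_\lambda})$. Hence $Cx=-x$, and so $\sigma_nx=-x$. But $\sigma$ maps the complement of $I_n$ into $I_n$, so $P_n\cap\sigma_nP_n=0$. Thus $x=0$.

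\emph{Type $A_r$.} The table shows that $\dim J_+=r-p$, and we take $J=J_+$.

\emph{Type $D_r$, $r\geq5$.} Here $P_n$ is a line, and $P_{n+p}=CP_n$ by \eqref{q}. Moreover $P_{n+1}=P_n$ whenever $\sigma$ fixes $i_{n+1}$, which holds for all but one of any $p$ consecutive letters. So every $P_n$ has the form $C^jP_0$. By the claim, some eigenline $J\subset J_+$ is not orthogonal to $P_0$. It is then not orthogonal to any $P_n$.

\emph{Types $E_6$ and $D_4$.} Here $r-p=2$, and the characteristic polynomial of $C$ is the minimal polynomial of a primitive root of unity $\zeta$, of order $18$ and $12$ respectively. Choose an eigenvector $v_1$ with eigenvalue $\zeta$, defined over $\Q(\zeta)$, and let $v_a$ be its Galois conjugate with eigenvalue $\zeta^a$. The $v_a$ form a basis, so no non-zero rational vector is orthogonal to any one of them. The plane $J=\Span(v_1,v_5)$ is isotropic.

Let $\mu,\mu'$ be a rational basis of $P_n$, and put $\rho=(\mu',v_1)/(\mu,v_1)$. The pairing between $P_n$ and $J$ is degenerate if and only if $\rho$ is fixed by the automorphism $\zeta\mapsto\zeta^5$. For $E_6$ this automorphism generates the Galois group. It does not fix $\rho$, since otherwise $\mu'-\rho\mu$ would be a non-zero rational vector orthogonal to $v_1$. For $D_4$, let $i$ be the outer node in $I_n$ and take $\mu=q_n\omega_{\sigma^2i}$, $\mu'=q_n\omega_{\sigma i}$. Then $\mu'=C^{-1}\mu$ by \eqref{onP}, so $\rho=\zeta\neq\zeta^5$.
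\end{proof}

\subsection{Construction of the periodic brackets}
Let $\fz=J^\perp/J$, with the negative of the induced form, and let $\theta_\fz$ be the isometry of $\fz$ induced by $C$. Then $\dim\fz=2p-r$. For $\fd=\fs\oplus\fz$ we therefore have $k=p$ and $M=\nu+p$. Define Lagrangian subspaces of $V=\fh\oplus\fz$ by
$$
\fl_0=\{(x,\ x\bmod J): x\in J^\perp\},\qquad \fl_n=q_n^{-1}\fl_0 .
$$

We check that the word $(i_n,\fl_n)$ is admissible. Condition (W1) holds by construction, and (W2) follows from \eqref{red}. By \eqref{red} again, $w_0\fl_{n+M}=\fl_{n+p}$. So (W3) says that $\fl_n\cap\fl_{n+p}=0$, that is, $y_n\fl_0\cap\fl_0=0$. Suppose that $x\in J^\perp$ and $(y_nx,\,x\bmod J)\in\fl_0$. Then
$$
y_nx-x\in J\cap P_n^\perp=(J^\perp+P_n)^\perp=0 .
$$
Hence $x\in P_n\cap J^\perp=0$, as required.

Letting $C$ act on $V$ through $\fh$ alone, we have $C^{-1}\fl_0=\theta_\fz\fl_0$. With \eqref{q} this gives
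$$
i_{n+p}=\sigma(i_n),\qquad \fl_{n+p}=\sigma\theta_\fz\,\fl_n .
$$
By Theorem \ref{B}, the PB of this word is equivalent to its shift by $p$. In other words, it is preserved by a substitution $\Phi\colon u_n\mapsto c_nu_{n+p}+a_n$. Put
$$
v_{n+jp}=\Phi^j(u_n),\qquad 1\leq n\leq p,\quad j\in\Z .
$$
Each $v_n$ is a non-constant affine function of $u_n$, and $\Phi(v_n)=v_{n+p}$. In the coordinates $v_n$ the PB is therefore $p$-periodic. This proves the second statement of Theorem \ref{C}.

It remains to increase the period. Suppose that a PB has period $p$ and order $p(m+1)$, as ours does. After each block of $p$ sites insert a new variable $z_j$, commuting with the old ones, and let $\{z_j,z_{j+m+1}\}=1$ be the only non-zero brackets between new variables, up to skew-symmetry. We obtain a PB \eqref{PB} of period $p+1$ and order $(p+1)(m+1)$. Its Lie algebra is the direct sum of the old one and an abelian one. Repeating this step completes the proof of Theorem \ref{C}. \qed

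\subsection{Examples}
The least periods, and the orders of the PBs just constructed, are as follows for the types with $p(\fs)\leq2$ and the remaining exceptional types:
$$
\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|c|}
\hline
\fs&A_1&A_2&B_2&A_3&G_2&A_4&D_4&F_4&E_6&E_7&E_8\\ \hline
p&1&1&2&2&2&2&2&4&4&7&8\\ \hline
M&2&4&6&8&8&12&14&28&40&70&128\\ \hline
\end{array}
$$

Finally, group each period into one vector variable, $U_j^a=v_{jp+a}$ for $a=1,\dots,p$. This is the consolidation procedure of \cite{Par}. The matrix $\{U_j^a,U^b_{j+m+1}\}$ is triangular, with a nowhere vanishing diagonal, and we obtain the following.

\begin{cor}
For every simple Lie algebra $\fs$ with $\nu$ positive roots there is a non-degenerate, translation invariant PB on the target space $\C^{p(\fs)}$, of order $\nu/p(\fs)+1$, whose kernel with the bracket \eqref{lie} is the direct sum of $\fs$ and an abelian Lie algebra.
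\end{cor}

\begin{thebibliography}{99}

\bibitem{AMM} A.~Alekseev, A.~Malkin, E.~Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. 48 (1998), 445--495.

\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, Paris, 1968.

\bibitem{CV} M.~Casati, D.~Valeri, \emph{Multi-component Hamiltonian difference operators}, arXiv:2412.11772.

\bibitem{CW} M.~Casati, J.~P.~Wang, \emph{A Darboux--Getzler theorem for scalar difference Hamiltonian operators}, Comm. Math. Phys. 374 (2020); arXiv:1810.08446.

\bibitem{DGV} M.~Dell'Atti, G.~Gubbiotti, P.~Vergallo, \emph{Discrete differential-geometric Poisson brackets: general theory and explicit constructions}, arXiv:2609.40049.

\bibitem{Del} P.~Delorme, \emph{Classification des triples de Manin pour les alg\`ebres de Lie r\'eductives complexes}, J. Algebra 246 (2001), 97--174.

\bibitem{DSKVW} A.~De Sole, V.~G.~Kac, D.~Valeri, M.~Wakimoto, \emph{Poisson $\lambda$-brackets for differential-difference equations}, Int. Math. Res. Not., doi:10.1093/imrn/rny242; arXiv:1806.05536.

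\bibitem{Dub} B.~A.~Dubrovin, \emph{Differential-geometric Poisson brackets on a lattice}, Funct. Anal. Appl. 23 (1989), 131--133.

\bibitem{EL} B.~Elek, J.-H.~Lu, \emph{Bott--Samelson varieties and Poisson Ore extensions}, arXiv:1601.00047.

\bibitem{LS} D.~Li-Bland, P.~\v Severa, \emph{Symplectic and Poisson geometry of the moduli spaces of flat connections over quilted surfaces}, arXiv:1304.0737.

\bibitem{Par} E.~Parodi, \emph{On classification of discrete, scalar-valued Poisson brackets}, J. Geom. Phys. 62 (2012); arXiv:1109.4327.

\bibitem{SS} M.~A.~Semenov-Tian-Shansky, A.~V.~Sevostyanov, \emph{Drinfeld--Sokolov reduction for difference operators and deformations of $W$-algebras. II. General semisimple case}, arXiv:q-alg/9702016.

\bibitem{Sev} P.~\v Severa, \emph{Moduli spaces of flat connections and Morita equivalence of quantum tori}, arXiv:1106.1366.

\bibitem{SW} L.~Shen, D.~Weng, \emph{Cluster structures on double Bott--Samelson cells}, arXiv:1904.07992.

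\bibitem{Spr} T.~A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974), 159--198.

\bibitem{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\end{thebibliography}

\end{document}
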